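# Decremental Bipartite Matching with Linear Dependence on 1/ε

Claude

*Autonomous unpublished manuscript*

**Abstract.** We maintain an explicit integral $(1-\varepsilon)$-approximate maximum weight matching in a bipartite graph under adaptive edge deletions in expected total time $m^{1+o(1)}\varepsilon^{-1}$. The best previous bound was $m^{1+o(1)}\varepsilon^{-2}$, even for unweighted fractional matchings. The new exponent of $1/\varepsilon$ is optimal under the OMv conjecture. For unweighted graphs with matching number $\nu$ we also obtain total time $\tilde O(m\varepsilon^{-1}+\nu\varepsilon^{-2})$. The best previous bound with polylogarithmic overhead was $\tilde O(m\varepsilon^{-3})$.

## 1. Introduction

A bipartite graph $G$ with $n$ vertices and initially $m$ edges undergoes edge deletions. Edge weights are integers in $[1,m^{O(1)}]$. After every deletion we must hold a matching of weight at least $(1-\varepsilon)\mathrm{OPT}(G)$.

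### Previous results

| Source | Total time | Object maintained |
|---|---|---|
| Bernstein, Probst Gutenberg, Saranurak [1] | $\tilde O(m\varepsilon^{-4})$ | unweighted matching |
| Jambulapati, Jin, Sidford, Tian [2] | $\tilde O(m\varepsilon^{-3})$, $\;m^{1+o(1)}\varepsilon^{-2}$ | unweighted fractional matching |
| Bhattacharya, Kiss, Saranurak [3] | $\tilde O(m\varepsilon^{-3})$ | weighted fractional matching |
| Bhattacharya, Kiss, Sidford, Wajc [4] | $\tilde O(m\varepsilon^{-3})$, $\;m^{1+o(1)}\varepsilon^{-2}$ | unweighted integral matching |
| Chen, Sidford, Tu [5] | $m^{1+o(1)}\varepsilon^{-2}$ | weighted fractional matching |
| van den Brand et al. [6] | $m^{1+o(1)}\varepsilon^{-1}$ | the value only, with no matching |

The known weight reductions [7, 8] cost further powers of $1/\varepsilon$. The latest bound for general graphs is $\tilde O(m\varepsilon^{-8}+n\varepsilon^{-47})$ [9].

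The method of [2] cannot beat $\varepsilon^{-2}$. It recomputes a matching from scratch whenever the old one has lost an $\varepsilon$ fraction of its value, and any such scheme can be forced to recompute $\Omega(\varepsilon^{-2})$ times [5].

### New results

In both theorems the adversary may see the algorithm's entire state.

**Theorem 1.** There is a Las Vegas algorithm that explicitly maintains an integral $(1-\varepsilon)$-approximate maximum weight matching of a bipartite graph under edge deletions in expected total time $m^{1+o(1)}\varepsilon^{-1}$.

**Theorem 2.** For unweighted bipartite graphs with initial matching number $\nu$, there is an algorithm that, with high probability, explicitly maintains an integral $(1-\varepsilon)$-approximate maximum matching under edge deletions in total time $\tilde O(m\varepsilon^{-1}+\nu\varepsilon^{-2})$.

Each of the two bounds of [2] thus improves by a factor of at least $1/\varepsilon$. Theorem 2 gains $1/\varepsilon^2$ when $m\ge\nu/\varepsilon$. Both algorithms are randomized, and we claim no new deterministic bound. Setting $\varepsilon=1/(\nu+1)$ gives the following.

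**Corollary 3.** An exact maximum cardinality bipartite matching can be maintained under deletions in expected total time $m^{1+o(1)}\nu$, or with high probability in total time $\tilde O(m\nu+\nu^3)\subseteq\tilde O(n^3)$.

Under the OMv conjecture, maintaining even the exact matching size takes total time $n^{3-o(1)}$ [10, 11]. As noted in [6], this rules out total time $m^{1+o(1)}\varepsilon^{-1+\gamma}$ for every constant $\gamma>0$.

### Approach and credit

We make recomputations cheap instead of rare. We maintain a dual solution by descent on a barrier function, which is the approach of [6]. Clipped logarithmic barriers like ours were used by Li [12] for static maximum flow, and by Cui, Li, Miao and Wang [13] for decremental distance estimates. Li also samples the resulting balanced weights through an expander decomposition.

The new ingredients are these.

1. A local sampler matches any given vertex set $U$, at small total dual slack, in time $|U|m^{o(1)}$ (Lemmas 5 and 7).
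2. A repair lemma shows that such a local matching, on about $b/\varepsilon$ vertices, repairs $b$ deletions with a purely additive loss (Lemma 8).
3. For Theorem 2, we use a barrier that is exponential at small slacks, like the dual of the entropy regularizer of [2], and logarithmic at large slacks.

## 2. Preliminaries

We discard initially isolated vertices, so $n\le 2m$. We may assume $m^{-O(1)}\le\varepsilon\le 1/2$. Arithmetic on polynomially bounded numbers has unit cost. The notation $\tilde O$ hides powers of $\log m$. "With high probability" (w.h.p.) means with probability $1-m^{-C}$ for any desired constant $C$, also when a subroutine runs on a small graph.

For a vertex set $S$, write $\partial^+S$ and $\partial^-S$ for the arcs leaving and entering $S$, and $\partial S$ for their union. A flow $f$ *routes* $g$ if its net outflow at each vertex $v$ is $g_v$. An unweighted graph is a *$\phi$-expander* if $|\partial S|\ge\phi\min(\mathrm{vol}\,S,\mathrm{vol}\,\bar S)$ for all $S$.

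### 2.1 Cited tools

We use integrality of the bipartite matching polytope and the following results. All capacities and weights are polynomially bounded.

**(T1) Gale's theorem.** In an undirected graph with capacities $\kappa$, a vector $g$ with sum zero is routed by some $f$ with $|f|\le\kappa$ if and only if $|g(S)|\le\kappa(\partial S)$ for all $S$.

**(T2) Dynamic min-ratio cuts** ([6, Definition 5.2 and Theorem 5.4], restated in [12, 13]). For some $\alpha=m^{o(1)}$ there is a deterministic data structure storing a graph with $O(m)$ edges, capacities $\kappa$, a vector $g$ with sum zero, potentials $\pi$, and a threshold $\delta$. It supports edge insertions and deletions, moving an amount of $g$ between two vertices, and queries of $\pi_v$.

It exposes numbers $\hat g\le0<\hat u$ such that, for an implicit set $S$,
$$g(S)=\hat g,\qquad \kappa(\partial S)\le\hat u,\qquad \frac{\hat g}{\hat u}\le\frac1\alpha\min_{S'}\frac{g(S')}{\kappa(\partial S')}.$$
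For $0<\eta\le1/\hat u$, the operation $\mathrm{Toggle}(\eta)$ adds $\eta$ to $\pi$ on $S$. It reports a set of edges that includes every $uv$ for which $\kappa_{uv}(\pi_u-\pi_v)$ has changed by at least $\delta$ since $uv$ was inserted or last reported.

Initialization takes time $m^{1+o(1)}$, operations take amortized time $m^{o(1)}$, and $J$ toggles report at most $m^{o(1)}J/\delta$ edges.

**(T3) Static matching** [14]. A maximum weight matching of a bipartite graph with $k\le m$ edges can be computed deterministically in time $k\,m^{o(1)}$.

**(T4) Expanders.** The vertices of a graph with $k=O(m)$ edges can be partitioned into sets inducing $\phi_0$-expanders, with at most $k/2$ edges between the sets. This can be done deterministically in time $k\,m^{o(1)}$ with $1/\phi_0=m^{o(1)}$ [15], or w.h.p. in time $\tilde O(k)$ with $1/\phi_0=\tilde O(1)$ [16].

Under $j\le\phi_0k/10$ deletions from a $k$-edge $\phi_0$-expander, one can deterministically maintain a growing *pruned* vertex set of volume at most $8j/\phi_0$ whose complement induces a $(\phi_0/6)$-expander. The total time is $\tilde O(j/\phi_0^2)$ [16].

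**(T5) Matrix Bernstein** [17, Theorem 1.6]. Let $Y_i$ be independent mean-zero $k\times k$ matrices with $\|Y_i\|\le R$. Suppose $\sum\mathbb E\,Y_iY_i^\top$ and $\sum\mathbb E\,Y_i^\top Y_i$ have norm at most $v$. Then
$$\Pr\Big[\big\|\textstyle\sum Y_i\big\|\ge t\Big]\le2k\exp\big(-t^2/(2v+2Rt/3)\big).$$

The last two tools are needed only for Theorem 2.

**(T6) Undirected flows.** For some $q=\tilde O(1)$, the following holds w.h.p. for a connected $k$-edge graph with capacities $\kappa$ [18, 19]. In time $\tilde O(k)$ one can build a rooted tree whose leaves are the vertices, where the tree edge above leaf set $X$ has capacity $\kappa(\partial X)$. Any given demand that is routable in the tree can then be routed in the graph, in time $\tilde O(k)$, by a flow with $|f|\le q\kappa$. We also use that maximum flow in networks of bounded treewidth takes linear time [20].

**(T7) Rounding** [21, Proposition 3]. A fractional bipartite matching with $k$ nonzero entries can be rounded to an integral matching of at least the same size in time $\tilde O(k)$.

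### 2.2 The network and the potential

Let $V=L\sqcup R$ and orient every edge from $L$ to $R$. Add a root $r$, with *root arcs* $a_u=(u,r)$ for $u\in L$ and $a_v=(r,v)$ for $v\in R$. There are at most $3m$ arcs. From now on an *edge* of the network is a non-root arc.

A vector $y\in\mathbb R^V$ has *slacks* $s_{uv}=y_u+y_v-w_{uv}$ and $s_{a_v}=y_v$. It is *feasible* if all slacks are nonnegative, and in that case $\mathrm{OPT}\le y(V)$.

For a vector $x$ on the arcs, the *load* $x(v)$ is the sum of $x$ over all arcs at $v$, including $a_v$. Expanding the slacks gives
$$\sum_{e\in E}w_ex_e=\sum_{v\in V}y_v\,x(v)-\sum_as_ax_a.\tag{1}$$

Let $\sigma=1$ on $L$, $\sigma=-1$ on $R$, and $\sigma_r=|R|-|L|$. Define the *imbalance* $g^x$ as $\sigma$ minus the net outflow of $x$. Then
$$g^x(S)=\sigma(S)-x(\partial^+S)+x(\partial^-S),\qquad g^x_v=\sigma_v(1-x(v))\quad(v\in V).$$

We represent $y$ by potentials $\pi$, with $y_v=\sigma_v(\pi_v-\pi_r)$. To *shift $S$ by $\eta$* is to add $\eta$ to $\pi$ on $S$. This adds $\eta$ to the slacks in $\partial^+S$, subtracts $\eta$ from those in $\partial^-S$, and adds $\eta\sigma(S)$ to $y(V)$.

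Both algorithms use a potential
$$\Phi=y(V)+\sum_a\varphi(s_a),\qquad\text{where }\psi:=-\varphi'>0.$$
When an edge is deleted, its term is frozen at its last value. Deletions therefore do not change $\Phi$.

Each arc stores a *weight* $c_a=\psi(\bar s_a)$, where $\bar s_a$ is its slack when it was last *refreshed*. The derivative of $\Phi$ along a shift of $S$ is $g^{\psi(s)}(S)$. So if $|\psi(s_a)-c_a|\le4\delta c_a$ on $\partial S$ throughout a shift by $\eta$, then
$$\Delta\Phi\le\eta\,g^c(S)+4\delta|\eta|\,c(\partial S).\tag{2}$$

## 3. Sampling around a vertex set

The next lemma is essentially from [22]. We include the construction because Section 5 uses its details.

**Lemma 4.** Under insertions and deletions of arcs with weights in $[m^{-O(1)},3]$, one can maintain a partition of the arcs into *pieces* with the following properties.

- Each piece $P$, viewed as an undirected unweighted graph, is a $\phi$-expander.
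- The weights in $P$ lie in an interval $[\beta_P,2\beta_P)$.
- Each vertex lies in $O(\log^3m)$ pieces.
- A piece never gains arcs after its creation.

Both $1/\phi$ and the amortized update time are $m^{o(1)}$ deterministically, or $\tilde O(1)$ w.h.p. An arc's weight may be reassigned whenever the arc is about to be placed in a new piece.

*Proof.* Keep $O(\log m)$ levels, where level $i$ holds at most $2^i$ arcs. To insert an arc, find the least $i$ such that the new arc and levels $0,\dots,i$ together contain at most $2^i$ arcs. Move all these arcs to level $i$, and reassign their weights if desired.

Group them by weight into powers of two. Apply the decomposition of (T4) to each group, and repeat on the leftover arcs, for $O(\log m)$ rounds. By minimality of $i$, at least half of the arcs involved are new or have moved up a level. So each insertion pays for processing $O(\log m)$ arcs.

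To delete an arc, run pruning in its piece and reinsert the arcs at newly pruned vertices. If the deletion limit of (T4) is exceeded, reinsert the whole piece. A deletion thus causes $O(1/\phi_0)$ amortized insertions, and insertions cause no pruning. Take $\phi=\phi_0/6$. ∎

Write $E(v,U)$ for the set of edges between $v$ and $U$.

**Lemma 5 (local sampling).** Suppose Lemma 4 is maintained for weights $c$ with $c(v)\le2$ for all $v\in V$. Given $U\subseteq T\subseteq V$ and $0<\xi\le1/8$, in time $\tilde O(|T|/(\xi\phi)^2)$ one can draw a vector $\tilde c\ge0$, supported on arcs touching $T$, that always satisfies
$$\sum_a\tilde c_a/c_a\le6m\tag{3}$$
and w.h.p. satisfies both of the following.

**(a)** For all $S\subseteq T$, both $|g^{\tilde c}(S)-g^c(S)|$ and $|\tilde c(\partial S)-c(\partial S)|$ are at most $2\xi\,c(\partial S)$.

**(b)** For all $v\in V\setminus T$, we have $|\tilde c(E(v,U))-c(E(v,U))|\le1/8$.

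*Proof.* Treat each piece $P$ that meets $T$ separately, and write $\beta=\beta_P$. Partition its vertices into *classes*: each vertex of $T$ is its own class, and all other vertices form one class. Let $D_i$ be the volume of class $i$ in $P$.

An arc $a$ between two classes is *owned* by the one of smaller volume, with ties broken in a fixed way. Let $D_a$ be the owner's volume. Put $\rho=\lceil C(\xi\phi)^{-2}\log m\rceil$ for a large constant $C$.

Each class $i$ makes $\rho$ independent uniform draws from its $D_i$ arc ends. Whenever it draws an arc $a$ that it owns, it adds $c_aD_a/\rho$ to $\tilde c_a$. Thus $\mathbb E\,\tilde c_a=c_a$ for every arc touching $T$.

Class $i$ contributes at most $D_i$ to the left side of (3). All volumes together sum to at most $6m$, which proves (3).

To draw from the class outside $T$, keep the vertices of each piece in a balanced tree weighted by degree, and temporarily zero the vertices of $T$. Every draw then takes $O(\log m)$ time, which gives the time bound.

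*Proof of (a).* Let $D=\mathrm{diag}(D_i)$. For an arc $a$ from class $i$ to class $j\neq i$, put
$$p_a=D^{-1/2}e_i,\qquad p'_a=D^{-1/2}(e_i-e_j),\qquad X_a=p_a{p'_a}^{\top}.$$
Then
$$\|p_a\|^2\le 1/D_a,\qquad \|p'_a\|^2\le2/D_a,\qquad \sum_a p_ap_a^\top\preceq I,\qquad \sum_a p'_a{p'_a}^\top\preceq2I.$$
The matrix $\sum_a\tilde c_aX_a$ is a sum of independent terms $Y$, one per draw, each of norm at most $3\beta/\rho$. Their second moments satisfy
$$\sum\mathbb E\,YY^\top=\sum_a\frac{c_a^2D_a}{\rho}\|p'_a\|^2p_ap_a^\top\preceq\frac{8\beta^2}{\rho}I,$$
$$\sum\mathbb E\,Y^\top Y=\sum_a\frac{c_a^2D_a}{\rho}\|p_a\|^2p'_a{p'_a}^\top\preceq\frac{8\beta^2}{\rho}I.$$
Centering at most doubles the norms and does not increase the second moments. By (T5), w.h.p. $\|\sum_a(\tilde c_a-c_a)X_a\|\le\xi\phi\beta$.

For a set $S$ of classes and $z=D^{1/2}\mathbf 1_S$, the number $z^\top X_az$ is the indicator of $a\in\partial^+S$. Hence
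$$|(\tilde c-c)(\partial_P^+S)|\le\xi\phi\beta\,\mathrm{vol}_P(S).$$
Reversing all arcs gives the same bound for $\partial_P^-S$. Since $\partial^+S=\partial^-\bar S$, we may replace $\mathrm{vol}_P(S)$ by the volume of the smaller side. By expansion, both errors are at most $\xi\beta|\partial_PS|\le\xi\,c(\partial_PS)$. Summing over pieces and over the two directions proves (a).

*Proof of (b).* A draw of an edge $uv$ with $u\in U$ adds at most $2\beta\deg_P(u)/\rho\le2c(u)/\rho\le4/\rho$. So $\tilde c(E(v,U))$ is a sum of independent terms in $[0,4/\rho]$ with total mean at most $2$. Its variance is at most $8/\rho$. The scalar case of (T5) and a union bound over $v$ finish the proof. ∎

## 4. Proof of Theorem 1

The algorithm runs in phases. A phase begins by computing an optimal matching $M_0$ with (T3). It then rescales the edge weights so that
$$w(M_0)=Z:=112\,m\log_2(2m)/\varepsilon.$$
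Within the phase we maintain a matching of weight at least $\mathrm{OPT}-\varepsilon Z/2$. This is a $(1-\varepsilon)$-approximation as long as its weight is at least $Z/2$.

When its weight falls below $Z/2$, we immediately start a new phase. At that point $\mathrm{OPT}\le3Z/4$, so there are $O(\log m)$ phases. It suffices to implement one phase in expected time $m^{1+o(1)}/\varepsilon$.

### 4.1 Maintaining the dual

Let $\varphi(s)=-\ln(2s)$ for $s\ge1/2$ and $\varphi(s)=1-2s$ for $s\le1/2$. Then $\psi(s)=1/\max(s,1/2)$.

**Lemma 6.** In deterministic total time $m^{1+o(1)}/\varepsilon$, one can maintain $y$ implicitly, and $\bar s$, $c$ and the pieces of Lemma 4 explicitly, so that the following hold at the start of the phase and after every deletion.

1. $|g^c(S)|\le c(\partial S)/20$ for all $S$. In particular $c(v)\le20/19$ for all $v\in V$.
2. $\bar s_a=1/c_a$ and $|s_a-\bar s_a|\le\bar s_a/100$ for all arcs $a$. In particular $y$ is feasible.
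3. $y(V)\le\mathrm{OPT}+4m$.

*Proof.* Compute a greedy matching in order of decreasing weight. Give both ends of each matched edge $e$ the value $y_v=w_e$, and give all other vertices the value $0$. This $y$ is feasible and $y(V)\le2Z$. So initially $\Phi\le2Z+3m$.

Run (T2) on the network with capacities $c$, vector $g^c$, and threshold $\delta=1/(100\alpha)$. At the start and after each deletion, repeat the following while $\hat g/\hat u\le-5\delta$:

> Call $\mathrm{Toggle}(\delta/\hat u)$. Refresh every reported arc by deleting it, reinserting it with its new weight, and updating $g^c$.

*Running time.* Before a toggle, every arc satisfies $c_a|s_a-\bar s_a|\le\delta$. An arc in the toggled cut has $c_a\le\hat u$, so $c_a|s_a-\bar s_a|\le2\delta$ throughout the shift. Since $1/\psi$ is $1$-Lipschitz, $|c_a/\psi(s_a)-1|\le2\delta$. Hence $|\psi(s_a)-c_a|\le4\delta c_a$, and (2) gives
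$$\Delta\Phi\le(\delta/\hat u)(\hat g+4\delta\hat u)\le-\delta^2.$$

Let $Y$ be the largest value of $\|y\|_1$ so far. Every slack so far is at most $Y$, so every edge term of $\Phi$, frozen or not, is at least $-\ln(1+2Y)$. Also $t+\varphi(t)\ge|t|/2-1$ for all real $t$. Therefore
$$2Z+3m\ \ge\ \Phi\ \ge\ \|y\|_1/2-n-m\ln(1+2Y).$$
Apply this at the moment when $Y$ is attained, using $m\ln(1+2Y)\le Y/4+m\ln(8m)+1$. This gives $Y=O(Z)$, and hence $\Phi\ge-O(Z)$ at all times.

So all capacities are polynomially bounded, and there are $O(Z/\delta^2)$ toggles. By (T2) there are $Zm^{o(1)}$ refreshes. We pass every refresh and deletion to the deterministic version of Lemma 4. The total time is $Zm^{o(1)}$.

*The three properties.* When the loop stops, every cut has $g^c(S)/c(\partial S)\ge-5\delta\alpha=-1/20$. Applying this to $S$ and to its complement gives property 1, and singletons give the load bound.

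In particular $c_a<2$, so $\bar s_a=1/c_a$. Property 2 now follows from $c_a|s_a-\bar s_a|\le\delta$.

By (T1), some $f$ with $|f|\le c/20$ routes $g^c$. Then $x=c+f$ is nonnegative and has all loads equal to $1$, so its restriction to $E$ is a fractional matching. By (1),
$$y(V)-\mathrm{OPT}\le\sum_as_ax_a\le1.01\cdot1.05\cdot3m\le4m.\qquad∎$$

### 4.2 Matching a given vertex set cheaply

For $U\subseteq V$ and a matching $N$, define
$$\mathrm{cost}_U(N)=\sum_{e\in N}s_e+\sum_{v\in U\setminus V(N)}y_v.$$

**Lemma 7.** In the state described by Lemma 6, given any $U\subseteq V$, one can find in expected time $(1+|U|)m^{o(1)}$ a matching $N$ of the current graph with $|N|\le|U|$ and $\mathrm{cost}_U(N)\le48m$.

*Proof.* Put $\ell_a=\lceil2\bar s_a\rceil$. Then $s_a\le\ell_a\le4/c_a$. Define the $\ell$-cost of a matching in the same way as $\mathrm{cost}_U$, with $\ell_e$ in place of $s_e$ and $\ell_{a_v}$ in place of $y_v$. With $\xi=1/20$, repeat the following trial until it succeeds.

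1. Apply Lemma 5 with both sets equal to $U$. Let $T$ consist of $U$ and all vertices of $V$ touched by the sample.
2. Apply Lemma 5 to $U\subseteq T$ with fresh randomness, obtaining $\tilde c$.
3. Among matchings whose edges touch $U$ and lie in the support of $\tilde c$, find one of minimum $\ell$-cost. Accept it if its $\ell$-cost is at most $48m$.

Step 3 is a maximum weight matching problem with integer weights $\sum_{v\in e\cap U}\ell_{a_v}-\ell_e$. By (T3), a trial takes time $(1+|U|)m^{o(1)}$. An accepted matching has the required properties. It remains to show that a trial succeeds w.h.p.

By (b) in step 1, every $v\in V\setminus T$ has $c(E(v,U))\le1/8$. By (b) in step 2, it then has $\tilde c(E(v,U))\le1/4$. By (a) and property 1, every $S\subseteq T$ satisfies
$$|g^{\tilde c}(S)|\le\tfrac3{20}c(\partial S)\le\tilde c(\partial S).$$
Contract all vertices outside $T$ into $r$, and apply (T1) with capacities $\tilde c$. Adding the resulting flow to $\tilde c$ gives a vector $x$ with $0\le x\le2\tilde c$ and $x(v)=1$ for all $v\in T$.

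Restrict $x$ to the edges touching $U$. Vertices outside $T$ now have load at most $1/2$, so this is a fractional matching. Each $v\in U$ is unmatched to extent exactly $x_{a_v}$. By (3), the fractional $\ell$-cost is at most
$$\sum_a\ell_ax_a\le8\sum_a\tilde c_a/c_a\le48m.$$
By integrality, some matching in the same support costs no more. ∎

### 4.3 The repair lemma

The matching $N$ from Lemma 7 need not extend to a good matching of the whole graph. The next lemma shows that it can still repair one.

**Lemma 8.** Let $G\subseteq G^0$ be weighted graphs on $V$, and let $\tau>0$. Assume the following.

- $y^0$ is feasible for $G^0$, and $y$ is feasible for $G$.
- $U$ contains every vertex $v$ with $\max(y_v,y^0_v)>\tau$.
- $M$ is a matching of $G^0$ with at most $b$ edges outside $G$.
- $N$ is a matching of $G$.

Call a component of $(V,M\cup N)$ *damaged* if it contains an edge outside $G$. Let $M'$ agree with $N$ on damaged components and with $M$ elsewhere. Then $M'$ is a matching of $G$, and
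$$\mathrm{OPT}(G)-w(M')\ \le\ \big(y^0(V)-w(M)\big)+\mathrm{cost}_U(N)+4b\tau,$$
where $\mathrm{cost}_U$ is measured with respect to $y$.

*Proof.* The first claim is immediate. For the second we construct a dual certificate $z$. Let $\chi(t)=\mathrm{sign}(t)\max(|t|-\tau,0)$ and set
$$z_v=y^0_v+\chi(y_v-y^0_v).$$
Then $|z_v-y_v|\le\tau$ for all $v$, and $z_v=y^0_v$ for $v\notin U$.

The function $\chi$ is odd, nondecreasing and $1$-Lipschitz. So $\chi(t)+\chi(t')=\chi(t)-\chi(-t')$ lies between $0$ and $t+t'$. Write $z(e)=z_u+z_v$ for $e=uv$. It follows that $z(e)$ lies between $y^0(e)$ and $y(e)$, and that $z_v$ lies between $y^0_v$ and $y_v$.

Hence $z$ is feasible for $G$. Writing $s^0$ for the slacks of $y^0$, we also get, for every edge $e$ of $G$ and every vertex $v$,
$$z(e)-y^0(e)\le s_e,\qquad z_v-y^0_v\le y_v,\tag{4}$$
$$z(e)-y(e)\le s^0_e,\qquad z_v-y_v\le y^0_v.\tag{5}$$

For a component $K$, let $M_K$, $N_K$ and $\mathrm{cost}_K$ be the parts of $M$, $N$ and $\mathrm{cost}_U(N)$ that lie in $K$. Put
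$$\mathrm{gap}_K=y^0(K)-w(M_K)=\sum_{e\in M_K}s^0_e+\sum_{v\in K\setminus V(M)}y^0_v.$$
All terms on the right are nonnegative.

*Undamaged components.* Partition $K$ into the edges of $N_K$ and the vertices not covered by $N$. By (4), and because $z=y^0$ outside $U$, we have $(z-y^0)(K)\le\mathrm{cost}_K$. Thus
$$z(K)-w(M_K)\le\mathrm{gap}_K+\mathrm{cost}_K.$$

*Damaged components.* Suppose $K$ has $b_K\ge1$ edges outside $G$. It is an alternating path or cycle, so at most two of its vertices are not covered by $N$. Vertices outside $U$ have $y_v\le\tau$. Therefore $y(K)-w(N_K)\le\mathrm{cost}_K+2\tau$.

Now partition $K$ into the edges of $M_K$ and the vertices not covered by $M$. Use $|z_v-y_v|\le\tau$ on the $b_K$ edges outside $G$, and use (5) elsewhere. This gives $(z-y)(K)\le\mathrm{gap}_K+2b_K\tau$. Thus
$$z(K)-w(N_K)\le\mathrm{gap}_K+\mathrm{cost}_K+4b_K\tau.$$

Sum over all components and use $\mathrm{OPT}(G)\le z(V)$. ∎

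### 4.4 The schedule

Let $G_t$, $y^t$ and $M_t$ be the graph, dual and matching after $t$ deletions in the phase. Let $H_t(\tau)$ be the set of vertices $v$ with $\bar s_{a_v}>\tau/2$ at that time. By Lemma 6, it contains every vertex with $y^t_v>\tau$, and it has size $O(Z/\tau)$.

We keep the vertices in a persistent search tree ordered by $\bar s_{a_v}$. Then $H_t(\tau)$ can be listed in time $O(\log m+Z/\tau)$ for the current or any earlier $t$.

The repairs follow a binary counter. At deletion $t\ge1$, update the dual by Lemma 6 and then do the following.

1. Let $b$ be the largest power of two dividing $t$. Put $t'=t-b$ and $\tau=m/b$.
2. Compute $N$ by Lemma 7 for $U=H_t(\tau)\cup H_{t'}(\tau)$.
3. Obtain $M_t$ from $M_{t'}$ and $N$ as in Lemma 8.

**Approximation.** Let $\mathrm{err}_t=\mathrm{OPT}(G_t)-w(M_t)$, so $\mathrm{err}_0=0$. By Lemma 6, $y^{t'}(V)-w(M_{t'})\le\mathrm{err}_{t'}+4m$. Lemmas 7 and 8 then give
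$$\mathrm{err}_t\le\mathrm{err}_{t'}+4m+48m+4m.$$
The binary expansion of $t'$ has one fewer $1$ than that of $t$. Hence $\mathrm{err}_t\le56\,m\log_2(2m)=\varepsilon Z/2$. This holds for every outcome of the random choices.

**Time.** Store the matching as an array of mates. Keep a stack of undo logs for the chain of repairs leading from $M_0$ to the current matching. The number $t'$ is obtained from $t-1$ by clearing its trailing ones, so popping logs restores $M_{t'}$. Each log is popped at most once.

The damaged components are found by walking from the last $b$ deleted edges, in time $O(b+|N|)$. Since $|U|=O(Zb/m)=O(b\log m/\varepsilon)$, step $t$ takes expected time $b\,m^{o(1)}/\varepsilon$. Its samples are drawn after deletion $t$ is fixed, so this bound holds conditionally on any history.

Finally, the values of $b$ over all $t\le m$ sum to $O(m\log m)$. Together with Lemma 6, this proves Theorem 1. ∎

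## 5. Proof of Theorem 2

This section uses neither (T2) nor (T3), and it uses the randomized version of Lemma 4. Each sample will yield either a large matching or a large decrease in $\Phi$.

**Lemma 9 (flow or cut).** Given a connected $k$-edge graph with capacities $\kappa$ and a vector $g$ with sum zero, one can find w.h.p. in time $\tilde O(k)$ a set $S$ and a flow $f$ with $|f|\le q\kappa$ that routes some $g'$ with
$$\|g-g'\|_1\le2\big(|g(S)|-\kappa(\partial S)\big).$$

*Proof.* Build the tree of (T6). Write $g=g^+-g^-$ for the positive and negative parts. Join a source to each leaf $v$ with capacity $g^+_v$, and join each leaf $v$ to a sink with capacity $g^-_v$. This network has treewidth at most $3$. Compute a maximum flow, of value $F$, and a minimum cut.

The flow routes in the tree a demand $g'$ with $\|g-g'\|_1=2(\|g^+\|_1-F)$. Route $g'$ in the graph by (T6).

Let $S$ be the set of leaves on the source side of the cut. Each graph edge in $\partial S$ is counted in the capacity of every tree edge on its tree path, and one of those tree edges is cut. So $F\ge g^+(\bar S)+g^-(S)+\kappa(\partial S)$. This rearranges to $\|g^+\|_1-F\le g(S)-\kappa(\partial S)$. ∎

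### 5.1 Phases and the barrier

A phase begins by computing a maximal matching, say with $B\ge1$ edges. Then $B\le\nu(G)\le2B$, and the $2B$ matched vertices form a vertex cover throughout the phase.

Put $\theta=\max(\varepsilon,1/B)/C_0$ for a large absolute constant $C_0$. We will maintain a matching of size $\nu(G)-O(\theta B)$, where the hidden constant does not depend on $C_0$. For large $C_0$ the error is at most $\frac14\max(\varepsilon B,1)$. Since the error is an integer, it is at most $\varepsilon B/4$.

The matching is thus a $(1-\varepsilon)$-approximation while it has at least $B/4$ edges. Once it has fewer, $\nu(G)<B/2$ and we start a new phase. There are $O(\log m)$ phases.

Set
$$\delta=\frac1{100q},\qquad d=\frac{3m}B\ge3,\qquad s_*=\frac{\ln d}\delta,\qquad h=\frac{s_*}\theta,$$
and set $w_e=h$ for every edge. Define
$$\psi(s)=\begin{cases}e^{-\delta s},&s\le s_*,\\[2pt] \dfrac1{d\,(1+\delta(s-s_*))},&s\ge s_*,\end{cases}\qquad\qquad\varphi(s)=\int_s^{s_*}\psi(t)\,dt.$$
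Initially $y_v=2h$ on the vertex cover and $y_v=0$ elsewhere.

The function $\ln\psi$ is $\delta$-Lipschitz and $1/\psi$ is $\delta d$-Lipschitz. Using the first fact when $dc_a\ge1$ and the second otherwise, we get
$$|s_a-\bar s_a|\le3\max\Big(1,\frac1{dc_a}\Big)\quad\Longrightarrow\quad|\psi(s_a)-c_a|\le4\delta c_a.\tag{6}$$

### 5.2 Steps and refreshes

We store $y$ explicitly. Call $S\subseteq V$ *unbalanced* if $|g^c(S)|\ge c(\partial S)/(2q)$. A *step* shifts an unbalanced set $S$ by $-\mathrm{sign}\,g^c(S)$.

An arc is refreshed whenever it is placed in a new piece. In addition, every vertex of every piece $P$ has a counter, which is zero when $P$ is created. At a step on $S$, each piece meeting $S$ increments the counters on its side of the cut with smaller volume. When the counter of $v$ in $P$ reaches $k_P=\lceil1/(2d\beta_P)\rceil$, we delete and reinsert all arcs of $P$ at $v$.

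Each piece keeps its counters in a heap with a common offset. To increment the side outside $S$, raise the offset and decrement the vertices in $S$. Apart from the reinsertions, a step therefore costs $\tilde O(|S|)$.

**Accuracy.** Whenever an arc's slack changes, the counter of one of its ends is incremented. So at all times, including during a step,
$$|s_a-\bar s_a|\le2(k_P-1)+1\le\frac2{dc_a}+1.$$
The conclusion of (6) therefore always holds. By (2), a step on $S$ decreases $\Phi$ by at least
$$|g^c(S)|-4\delta\,c(\partial S)\ \ge\ \tfrac12|g^c(S)|\ \ge\ c(\partial S)/(4q).\tag{7}$$

**Number of reinsertions.** Charge $\deg_P(v)/k_P$ to each increment of $v$ in $P$. Degrees within a piece only decrease, so these charges cover all reinsertions triggered by counters. By expansion, a step on $S$ is charged at most
$$\sum_P2d\beta_P\,|\partial_PS|/\phi\ \le\ 2d\,c(\partial S)/\phi.\tag{8}$$

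### 5.3 Rebuilding the matching

In the lazy manner of Gupta and Peng [23], we rebuild at the start of the phase and after every $\lceil\theta B\rceil$ deletions. Between rebuilds the matching loses fewer than $\theta B$ edges. A rebuild proceeds as follows.

1. While some $v\in V$ has $c(v)\notin[1/2,2]$, make a step on $\{v\}$.
2. Let $T=\{v\in V:c(E(v,V))\ge1/8\}$. Draw $\tilde c$ by Lemma 5 with $U=T$ and $\xi=1/(8q)$.
3. Contract all vertices outside $T$ into $r$. Apply Lemma 9 with capacities $\tilde c/q$ and vector $g^{\tilde c}$, obtaining $S$ and $f$. Complementing if necessary, assume $S\subseteq T$. Put $\Gamma=|g^{\tilde c}(S)|-\tilde c(\partial S)/q$.
4. If $\Gamma\ge\theta B$, make a step on $S$ and return to line 1.
5. Otherwise restrict $x=\tilde c+f$ to $E$, scale it down at each vertex whose load exceeds $1$, and round it by (T7).

The loads, the set $T$, and the vertices needed in line 1 are maintained as the weights change. In line 2 the total $c$-weight of the edges is at most $4B$, because each cover vertex has load at most $2$. Hence $|T|\le64B$, and lines 2–5 take time $\tilde O(B)$ apart from reinsertions.

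We analyze the run assuming that all randomized subroutines succeed. The graph in line 3 is then connected, by Lemma 5(a).

**All steps are valid.** In line 1, $|g^c_v|=|1-c(v)|\ge\frac12\max(1,c(v))$. In line 4, Lemma 5(a) gives
$$|g^c(S)|\ge\Gamma+\frac{1-2\xi}q\,c(\partial S)-2\xi\,c(\partial S)\ge\theta B+\frac{c(\partial S)}{2q}.$$
So both kinds of set are unbalanced. By (7), a step in line 1 decreases $\Phi$ by at least $1/4$. A step in line 4 decreases it by at least $\theta B/2\ge1/(2C_0)$.

**Bounds on slacks.** A slack decreases only in a line 1 step at a vertex of load below $1/2$, or in a line 4 step. In both cases the arc has $c_a\le2$. Initially $\psi(s_a)\le1$, so by (6) we always have $\psi(s_a)\le2(1+4\delta)<e$. Thus $s_a\ge-1/\delta\ge-s_*$.

The definition of $\psi$ gives $s\le s_*+1/(\delta d\,\psi(s))$ for all $s$. Since $\psi(s_a)\ge c_a/2$, we conclude that
$$-s_*\ \le\ s_a\ \le\ s_*+\frac2{\delta d\,c_a}.\tag{9}$$

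### 5.4 Running time

The convex function $t+\varphi(t)$ is minimized at $t=0$. Initially all edge slacks are at least $h\ge s_*$, so the edge terms are nonpositive and $\Phi\le n\varphi(0)+4hB$.

After $J$ steps, every slack is at most $3h+J$. So at that time
$$\Phi\ge n\varphi(0)-\frac m{\delta d}\ln(1+3h+J).$$
Each step decreases $\Phi$ by $\Omega(1)$, so $J=m^{O(1)}$. All weights therefore stay in the range required by Lemma 4. The total decrease of $\Phi$ is $O(hB+B\log m/\delta)=\tilde O(B/\theta)$.

The costs in a phase are as follows.

- There are $\tilde O(B/\theta)$ steps in line 1, each costing $\tilde O(1)$.
- There are $\tilde O(1/\theta^2)$ passes ending in a step in line 4, each costing $\tilde O(B)$.
- There are at most $1+m/(\theta B)$ passes ending in line 5, each costing $\tilde O(B)$.
- By (7) and (8), there are $\tilde O(dB/\theta)=\tilde O(m/\theta)$ reinsertions, each of amortized cost $\tilde O(1)$.

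Initialization and the deletions themselves cost $\tilde O(m)$. The total is
$$\tilde O(m/\theta+B/\theta^2)=\tilde O(m/\varepsilon+\nu/\varepsilon^2).$$
Up to the first failure there are only polynomially many randomized calls, and each uses fresh randomness. A union bound shows that all of them succeed w.h.p., against any adaptive adversary.

### 5.5 Size of the rebuilt matching

In line 5 we have $0\le x\le2\tilde c$, and Lemma 9 gives
$$\sum_{v\in T}|1-x(v)|\le2\Gamma\le2\theta B.\tag{10}$$
By Lemma 5(a) for singletons, $x(v)\le5$ on $T$. Hence $\sum_ax_a=O(B)$. By Lemma 5(b), $x(v)\le1/2$ for $v\in V\setminus T$. So scaling down loses at most $2\theta B$, and it suffices to show that $x(E)\ge\nu(G)-O(\theta B)$.

We will use the relations $s_*=\theta h$ and $m/(\delta d)\le s_*B$.

*Total slack.* By (9) and (3),
$$\sum_as_ax_a\le s_*\sum_ax_a+\frac4{\delta d}\sum_a\frac{\tilde c_a}{c_a}=O(s_*B).$$

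*Vertices outside $T$.* Such a vertex has $c_{a_v}\ge3/8$. By (6), $\psi(y_v)\ge1/3\ge\psi(s_*)$. Together with (9), this gives $|y_v|\le s_*$. Hence $\sum_{v\in V\setminus T}y_v\,x(v)\ge-O(s_*B)$.

*Vertices in $T$.* Such a vertex has an edge $e=uv$ with $c_e\ge1/(8\deg v)$. Since $y_v=h+s_e-y_u$, inequality (9) gives $|y_v|\le3h+16\deg(v)/(\delta d)$. Using (10) and $|1-x(v)|\le5$,
$$\sum_{v\in T}|y_v|\,|1-x(v)|\le6h\theta B+\frac{160\,m}{\delta d}=O(s_*B).$$

Substituting these three estimates into (1) yields
$$h\,x(E)\ge y(T)-O(s_*B).$$

On the other hand, let $M^*$ be a maximum matching of the current graph. By (9), each of its edges has $h\le y_u+y_v+s_*$. We also know that $y\ge-s_*$ on $T$ and $y\le s_*$ outside $T$. Therefore
$$h\,\nu(G)\le y(T)+s_*\big(|T|+3|M^*|\big)=y(T)+O(s_*B).$$
Combining the last two displays and dividing by $h$ gives $x(E)\ge\nu(G)-O(\theta B)$, with an absolute constant. This proves Theorem 2. ∎
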